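\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cmd}{\mathsf{c}}
\newcommand{\Step}{\mathsf{step}}
\newcommand{\Rewind}{\mathsf{rewind}}
\newcommand{\Halve}{\mathsf{halve}}
\newcommand{\Burn}{\mathsf{burn}}
\newcommand{\Print}{\mathsf{print}}
\newcommand{\Read}{\mathsf{read}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}

\title{Mealy automata of prescribed intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
  We show that every sufficiently regular and efficiently computable
  function $F$ of intermediate growth is the sharp asymptotics of a finite
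  Mealy automaton $A$, in the sense that $\gamma_A(n)/F(n)\to1$. Examples are
  \[
    n^{\log\log n},\qquad Cn^\beta\exp(\kappa n^\alpha)\ \ (0<\alpha<1),
    \qquad \exp(n/\log\log n).
  \]
  We also determine all growth orders $[F]$ of Mealy automata that satisfy
  $[F^2]=[F]$. They are characterized by a bound on the space needed to
  compute $\log F$, and each of them occurs for an automaton with two states.
\end{abstract}

\section{Introduction}

For a finite Mealy automaton $A$, let $\gamma_A(n)$ count the transformations
that are compositions of $n$ of its states. Bartholdi, Reznykov and
Sushchansky~\cite{BRS} found sharp asymptotics for one automaton of
intermediate growth, the $2$-state automaton $I_2$:
\[
  \gamma_{I_2}(n)\sim Cn^{1/4}\exp\bigl(\pi\sqrt{n/6}\bigr)
\]
with an explicit constant.\footnote{They show
$\gamma_{I_2}(n)\sim24\pi^{-2}nq(n)$, where $q(n)$ counts partitions into
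distinct odd parts. As $q(n)\sim2^{-7/4}3^{-1/4}n^{-3/4}\exp(\pi\sqrt{n/6})$
by~\cite{Hagis}, one has $C=2^{5/4}3^{3/4}\pi^{-2}$. The arXiv version
of~\cite{BRS} has $2^{5/2}$ in place of $2^{5/4}$.}
Further examples followed. Bartholdi and Reznykov~\cite{BR} obtained
polynomial growth of irrational degree. Reznykov and Sushchansky~\cite{RS}
obtained automata with $\log\gamma_A(n)\asymp\log^2n$, and put forward the
hypothesis that growth orders of Mealy automata fill the interval between
polynomial and exponential growth. Among invertible automata, Erschler and
Zheng~\cite{EZ} proved that the growth of the first Grigorchuk group is
$\exp(n^{\alpha_0+o(1)})$ with $\alpha_0\approx0.7674$.

General realization theorems are known when no finite automaton is required.
Bell and Zelmanov~\cite{BZ} characterized the growth orders of finitely
generated semigroups, and Bartholdi and Erschler~\cite{BE} realized by groups
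all sufficiently regular growth orders above $\exp(n^{\alpha_0})$. We know of
no earlier theorem of this kind for Mealy automata.

Here we prove three. Theorem~\ref{th:realization} prescribes $\log\gamma_A$,
up to a bounded factor, anywhere between $\log n$ and $n$; this confirms the
hypothesis of~\cite{RS} in a precise form. Theorem~\ref{th:orders} shows that
its condition is also necessary for growth orders that are stable under
squaring. Theorem~\ref{th:sharp} prescribes $\gamma_A$ itself, with the
precision that~\cite{BRS} attains for $I_2$.

Our automata simulate Turing machines. Such simulations were used by
Gillibert~\cite{Gillibert} and by D'Angeli, Rodaro and W\"achter~\cite{DRW};
from the latter comes the idea that the input supplies a computation which
the states check cell by cell. Describing growth rates by computability
follows the example of Meyerovitch~\cite{Meyerovitch}, who treated
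multidimensional subshifts of finite type. The difficulty in our setting is
that every state is a generator, so every corrupted configuration of the
machine defines an element of the semigroup. We make almost all of these
elements coincide. The result of a computation stays hidden until the machine
has been run again on tapes of half the length, a quarter of the length, and
so on. All runs but the first start correctly, and they certify that the word
is long compared with the memory it uses.

Finally, let us state what is not proved. For growth orders with
$[F^2]\ne[F]$, our necessary and sufficient conditions on $\log F$ differ by
a factor of at most $\log n$ in the space bound, and we have no
classification. The number of states in Theorem~\ref{th:sharp} depends on
$F$. Our automata are not invertible, and their alphabets are large.

\section{Main results}

We write $S_A$ for the monoid generated by $A$, and $\gamma_{S_A}$ and
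$\delta_{S_A}$ for its ball and word growth functions. The symbol $\log$
denotes the binary logarithm. The other notation is fixed in
Section~\ref{sect:prelim}.

\begin{definition}
  A non-decreasing function $\varphi$ from the positive integers to
  themselves is \emph{admissible} if $\varphi(2n)\le2\varphi(n)$ for all $n$,
  $\log n=O(\varphi(n))$, and $\varphi(n)$ is computable in nondeterministic
  space $O(\varphi(n))$.
\end{definition}

\begin{theorem}\label{th:realization}
  For every admissible $\varphi$ there is a $2$-state Mealy automaton $A$ with
  \[
    \log\gamma_A(n)\asymp\log\gamma_{S_A}(n)\asymp\varphi(n).
  \]
\end{theorem}

\begin{theorem}\label{th:orders}
  Let $F$ be an unbounded non-decreasing function with $[F^2]=[F]$. The
  following are equivalent:
  \begin{enumerate}
  \item $[F]=[\gamma_A]=[\gamma_{S_A}]$ for some $2$-state Mealy automaton $A$;
  \item $[F]=[\gamma_A]$ for some Mealy automaton $A$;
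  \item $[F]=[\gamma_{S_A}]$ for some Mealy automaton $A$;
  \item $\log F\asymp\varphi$ for some admissible $\varphi$.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exponents}
  \begin{enumerate}
  \item For $0<\alpha\le1$, there is a Mealy automaton of growth order
    $[\exp(n^\alpha)]$ if and only if $\alpha$ can be computed to within
    $1/m$ in space $2^{O(m)}$. In particular, all algebraic $\alpha$ occur.
  \item A number $\alpha\in[0,1]$ equals $\lim\log\log\gamma_A(n)/\log n$ for
    some $A$ if and only if it is the limit of a computable sequence of
    rationals.
  \item For every computable, non-decreasing, unbounded function $H$ with
    positive integer values, there are automata $A,A'$ of intermediate growth
    with $\gamma_A(n)\le n^{H(n)}$ and $\gamma_{A'}(n)\ge2^{n/H(n)}$ for
    large $n$.
  \end{enumerate}
  In each case two states suffice.
\end{corollary}

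For a positive, continuously differentiable function $\varphi$ of a large
real argument, put
\[
  \rho(x)=\frac{x}{\varphi(x)},\qquad
  \eta(x)=\frac{x\rho'(x)}{\rho(x)}=1-\frac{x\varphi'(x)}{\varphi(x)}.
\]

\begin{definition}\label{def:smooth}
  The function $F=2^\varphi$ is \emph{smooth} if, for some integer $c\ge1$,
  \begin{enumerate}
  \item $0<\eta\le1$, and $\eta(y)/\eta(x)\to1$ as $x\to\infty$, uniformly in
    $y\in[x,2x]$;
  \item there is $T(n)\ge n$ with $\rho(T(n))/\rho(n)\to\infty$ and
    $\log^cT(n)=o(\eta(n)\varphi(n))$;
  \item rational numbers $\tilde\varphi(n)=\varphi(n)+o(1)$ can be computed
    in deterministic space $O(\log^cn)$.
  \end{enumerate}
\end{definition}

Condition~2 is a quantitative form of intermediate growth. If $\eta$ has a
positive limit, it just says $\log^cn=o(\varphi(n))$, as one sees by taking
$T(n)=n^2$.

\begin{theorem}\label{th:sharp}
  For every smooth $F$ there is a Mealy automaton $A$ with
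  \[
    \delta_{S_A}(n)\sim\gamma_A(n)\sim F(n),\qquad
    \gamma_{S_A}(n)\sim\sum_{i\le n}F(i).
  \]
\end{theorem}

\begin{corollary}\label{cor:examples}
  Let $C,\kappa>0$, $0<\alpha<1$ and $\beta$ be real numbers whose first $k$
  digits are computable in space polynomial in $k$. Then some Mealy automaton
  satisfies
  \[
    \gamma_A(n)\sim Cn^\beta\exp(\kappa n^\alpha).
  \]
  The same holds with $n^{\log\log n}$, $n^{\log n}$, $\exp(n/\log n)$ or
  $\exp(n/\log\log n)$ on the right.
\end{corollary}

\section{Preliminaries}\label{sect:prelim}

\subsection{Growth functions}

We write $F\sim G$ if $F(n)/G(n)\to1$, and $F\asymp G$ if this ratio lies
between positive constants for large $n$. We write $F\preceq G$ if
$F(n)\le C_1G(C_2n)$ for some positive integers $C_1,C_2$ and all large $n$.
The \emph{growth orders} $[F]$ and $[G]$ are equal if $F\preceq G$ and
$G\preceq F$. In the proofs, $C$ denotes constants independent of $n$.

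\subsection{Mealy automata}

A Mealy automaton $A=(X,Q,\pi,\lambda)$ has a finite alphabet $X$ and a
finite set of states $Q$. On reading $x\in X$, the state $q$ emits
$\lambda(x,q)\in X$ and turns into $\pi(x,q)$. We picture a word
$w=q_1\dots q_n\in Q^n$ as a row of cells. Each input letter passes through
the row from left to right, the output of one cell being the input of the
next. This defines the \emph{automatic transformation} $f_w$ of $X^*$, and
$S_A=\{f_w:w\in Q^*\}$. We put
\[
  \gamma_A(n)=|\{f_w:|w|=n\}|,\qquad \gamma_{S_A}(n)=|\{f_w:|w|\le n\}|,
\]
and $\delta_{S_A}(n)=\gamma_{S_A}(n)-\gamma_{S_A}(n-1)$. Then
\begin{equation}\label{eq:growths}
  \delta_{S_A}(n)\le\gamma_A(n)\le\gamma_{S_A}(n)\le\sum_{i\le n}\gamma_A(i).
\end{equation}
The number $\gamma_A(n)$ is also the number of states of the minimal
automaton $A^{(n)}$ equivalent to the $n$-fold composition of $A$.

An \emph{identity state} is a state $e$ with $\pi(x,e)=e$ and
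$\lambda(x,e)=x$ for all $x$. If $A$ has one, then $\gamma_A=\gamma_{S_A}$ is
non-decreasing and submultiplicative.

\subsection{Space-bounded computations}

Integers are written in binary. A Turing machine computes a function in
\emph{nondeterministic space} $\sigma$ if no computation returns a wrong
value, and on each input some computation returns the right value within
space $\sigma$. We use two classical theorems. Both reachability and
non-reachability in directed graphs are decidable in nondeterministic
logarithmic space~\cite{Immerman,Szelepcsenyi}. For constructible bounds
$\sigma$ that are at least logarithmic, nondeterministic space $\sigma$ is
contained in deterministic space $O(\sigma^2)$~\cite{Savitch}.

\subsection{Acceptors}

\begin{definition}
  An \emph{acceptor} is a Mealy automaton $A$ in which some states are
  declared \emph{final}, and some letters are declared \emph{forbidden} at
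  each state. A word $w\in Q^n$ \emph{accepts} an input if no cell ever reads
  a letter forbidden at its current state, and all cells end in final states.
  The word is \emph{live} if it accepts some input. Two words are
  \emph{alike} if they define the same transformation and accept the same
  inputs. We write $\nu_A(n)$ for the number of classes of alike live words
  of length $n$.
\end{definition}

Transitions and outputs are defined for forbidden letters too, so $f_w$ does
not depend on the prohibitions. A factor of a live word is live.

\begin{lemma}\label{lem:acceptor}
  For every acceptor $A$ there is a Mealy automaton $\hat A$ with
  $\gamma_{\hat A}(n)=\gamma_A(n)+\nu_A(n)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
  Take the states $Q\times\{0,1\}$ and the alphabet
  $X\sqcup\{\mathsf{yes},\mathsf{no}\}$. On $X$ the first component works as
  in $A$. The second component, the flag, changes only when a forbidden
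  letter is read, and then it becomes $1$. The new letters change no state.
  The letter $\mathsf{yes}$ is passed on by $(q,0)$ with $q$ final; in all
  other cases a new letter becomes $\mathsf{no}$.

  Consider a word over $Q\times\{0,1\}$ with first component $w$. Its
  transformation determines, and is determined by, $f_w$ and the set of
  inputs in $X^*$ after which $\mathsf{yes}$ is passed on. This is the set of
  inputs accepted by $w$ if all flags are $0$, and it is empty otherwise.
\end{proof}

\subsection{Reduction to two states}

We call $A$ \emph{triangular} if $Q$ can be identified with a subset of
$\{0,1\}^k$ so that, for each $i$, the $i$-th bit of $\pi(x,q)$ depends only
on $x$ and on the first $i$ bits of $q$. If an acceptor $A$ is triangular,
then so is $\hat A$: write the flag last.

\begin{lemma}\label{lem:two}
  Let $A$ be triangular, with an identity state. There are an integer $r$ and
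  a $2$-state automaton $A'$ such that, for large $n$,
  \[
    \gamma_A(\fl{n/r})\le\gamma_{A'}(n)\le Cn\,\gamma_A(\fl{n/r}).
  \]
\end{lemma}

\begin{proof}
  Encode the state $q$ with bits $b_1,\dots,b_k$ by the codeword
  $\langle q\rangle=110\,b_10\,b_20\cdots b_k0$ of length $r=2k+3$. In a
  concatenation of codewords, $11$ occurs only at the beginning of a
  codeword. The states of $A'$ are $0$ and $1$. Its letters are $\bot$ and
  the pairs $(x,z)$, where $x\in X$ and $z$ is a proper prefix of a codeword,
  possibly the empty word $\varepsilon$.

  Suppose that the state $b$ reads $(x,z)$, and that $zb$ is a prefix of some
  $\langle q\rangle$. The new state is the bit of $\langle\pi(x,q)\rangle$ in
  position $|zb|$; by triangularity it does not depend on the choice of $q$.
  The output is $(x,zb)$ if $|zb|<r$, and $(\lambda(x,q),\varepsilon)$ if
  $|zb|=r$. In all other cases the new state is $0$ and the output is $\bot$.

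  On the letters $(x,\varepsilon)$, the encoding $\langle w\rangle$ of
  $w\in Q^*$ acts as $f_w$. If $\langle e\rangle=zz'$ with $z,z'$ non-empty,
  then $z'$ turns $(x,z)$ into $(x,\varepsilon)$ and remains unchanged. The
  words $\langle w\rangle$ and $z'\langle w\rangle$ give the lower bound.

  Now let $\omega\in\{0,1\}^n$. If its first $2r$ cells contain no codeword,
  the first input letter leaves them as $\bot$ and sets all later cells to
  $0$. These $2r$ cells therefore determine $f_\omega$. Otherwise write
  $\omega=\omega_0\langle w\rangle\omega_1\omega_2$, where $|\omega_0|\le2r$,
  the word $\omega_0$ ends in a codeword, $w$ is as long as possible, and
  $\omega_1$ consists of the next $r$ cells, or of all remaining cells if
  there are fewer. If $\omega_2$ is non-empty, the first letter reaches it as
  $\bot$, so its content is irrelevant. Until a letter leaves $\omega_0$ as
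  $\bot$, this prefix keeps ending in a codeword and emits letters
  $(x,\varepsilon)$, on which $\langle w\rangle$ acts as $f_w$. The first
  $\bot$ that it emits sets all later cells to $0$. Hence $f_\omega$ is
  determined by $\omega_0$, $\omega_1$, $|w|$ and $f_w$, which gives the
  upper bound.
\end{proof}

\section{The acceptor $A_\Pi$}

\subsection{Programs}

\begin{definition}
  A \emph{program} $\Pi$ consists of a finite tape alphabet $\Gamma$, with a
  blank symbol and $|\Gamma|\ge2$, and a finite directed graph with a vertex
  $v_\infty$ that has no outgoing edges. The edges are called
  \emph{commands}, and each carries one of the labels below. A
  \emph{configuration} is a triple $(v,t,i)$, where $v$ is a vertex,
  $t\in\Gamma^+$ is the tape, and $0\le i\le|t|$. A command from $v$ to $v'$
  allows the following moves.
  \begin{center}
  \begin{tabular}{ll}
    $\Step(a,b)$ & $(v,t'at'',|t'|)\to(v',t'bt'',|t'|+1)$\\
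    $\Rewind$ & $(v,t,|t|)\to(v',t,0)$\\
    $\Halve$ & $(v,tt,|t|-1)\to(v',t,0)$\\
    $\Burn$, $\Print(y)$ & $(v,t,i)\to(v',t,i)$
  \end{tabular}
  \end{center}
  Here $a,b\in\Gamma$, and $y$ belongs to a finite output alphabet. A run is
  \emph{successful} if it ends in $(v_\infty,t,0)$ with $t$ a single blank.
\end{definition}

Each command is injective on configurations. Therefore \emph{a sequence of
commands is a successful run from at most one configuration}. If the sequence
contains $J$ commands $\Halve$, the tape of that configuration has length
$2^J$.

Let $1=p_0\le p_1\le\cdots$ be integers. We say that $\Pi$ is \emph{paced} by
$(p_j)$ if it has a vertex $v_*$ with the following properties. Every command
$\Halve$ ends at $v_*$. From every configuration $(v_*,t,0)$ with $|t|=2^j$
there is a successful run. Every such run contains exactly $p_j$ commands
$\Burn$, and ends with one.

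\begin{lemma}\label{lem:paced}
  If $p_j$ is computable in nondeterministic space $O(2^j)$, then some
  program without commands $\Print$ is paced by $(p_j)$. Its tape alphabet
  may be taken to contain any given finite set.
\end{lemma}

\begin{proof}
  With the commands $\Step$ and $\Rewind$, a program is a nondeterministic
  finite transducer that sweeps the tape repeatedly. It may guess where the
  tape ends, since a wrong guess blocks the run. In one sweep it can simulate
  one move of a Turing machine confined to the tape; a move to the left is
  guessed one cell in advance and verified at the next cell. With a large
  enough alphabet, $2^j$ cells provide space $O(2^j)$.

  Starting at $v_*$, the program overwrites the tape and determines $j$ from
  its length. If $j=0$, it blanks the tape and goes to $v_\infty$ by a
  command $\Burn$. If $j>0$, it computes $p_j-p_{j-1}$ and executes that many
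  commands $\Burn$. Then it blanks the tape, guesses its middle, and returns
  to $v_*$ by a command $\Halve$.
\end{proof}

\subsection{Properties of automatic transformations}

Let $\Pi$ be paced by $(p_j)$. The letters of the acceptor $A_\Pi$ are the
pairs $(\cmd,s)$, where $\cmd$ is a command and $s\in\{0,1\}$ is the
\emph{signal}. Every state passes the command on unchanged. There are three
kinds of states.
\begin{itemize}
\item The identity state $e$ is final and forbids nothing.
\item The \emph{fuel} state $u$ is not final and forbids nothing. On a command
  $\Burn$ with signal $1$, it emits the signal $0$ and turns into $e$. It
  passes on every other letter and stays unchanged.
\item A \emph{memory} state $(v,a,h,g)$ consists of a vertex, a symbol
  $a\in\Gamma$ and two bits. It is \emph{marked} if $h=1$, and it is a
  \emph{gate} if $g=1$. It is final if $v=v_\infty$, $a$ is blank, $h=0$ and
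  $g=1$.
\end{itemize}
On reading $(\cmd,s)$, a memory state replaces $v$ by the end vertex of
$\cmd$; the letter is forbidden unless $\cmd$ starts at $v$. We call the cell
\emph{scanned} if $s=1$ and $h=0$. The remaining rules are in the table, where
all conditions and signals refer to the old state.
\begin{center}\small
\begin{tabular}{l|l|p{3.1cm}|p{5cm}}
  command & signal emitted & changes & also forbidden if\\ \hline
  $\Step(a',b)$ & $g\vee(s\wedge h)$ & $h:=s$;\newline $a:=b$ if scanned &
    $h>s$, or $h=g=1$,\newline or scanned and $a\ne a'$\\ \hline
  $\Halve$ & $g\vee(s\wedge h)$ & $h:=0$;\newline $g:=1$ if scanned &
    $h>s$, or $s=g=1$\\ \hline
  $\Rewind$ & $s$ & $h:=0$ & $h=0$\\ \hline
  $\Burn$ & $1$ & & $s=1$ and\newline $\cmd$ does not end at $v_\infty$\\ \hline
  $\Print(y)$ & $s$ & &
\end{tabular}
\end{center}

The \emph{memory word} of $w$ is obtained by deleting all letters $e$ and $u$.
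Cutting it after every gate divides it into \emph{pieces}. An \emph{inner gap}
of $w$ is the possibly empty factor between two consecutive memory cells.

\begin{lemma}\label{lem:visible}
  We have $\gamma_{A_\Pi}(n)=O(n^3)$.
\end{lemma}

\begin{proof}
  Record whether $w$ has a memory cell and whether it has a gate. Record also
  the number of letters $u$ after the last memory cell, the number $l$ of
  memory cells after the last gate, and the length $i$ of the initial run of
  marked cells among these $l$. If there is no memory cell, or no gate, count
  from the beginning of $w$. We check that these data and the input letter
  determine the output and the new data; then they determine $f_w$.

  This is clear for $\Burn$, $\Print$ and $\Rewind$. For $\Step$ and $\Halve$,
  the signal $s'$ entering the last $l$ memory cells is $1$ if there is a
  gate, and is the input signal otherwise. The output signal is $1$ exactly
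  when $s'=1$ and $i=l$. A command $\Step$ replaces $i$ by
  $s'\min(i+1,l)$. A command $\Halve$ clears all marks; if $s'=1$ and $i<l$,
  it also creates a gate and replaces $l$ by $l-i-1$.
\end{proof}

\subsection{Live words}

A \emph{window} is a word of memory states whose last letter is its only gate.
The \emph{code} of a configuration $(v,t,i)$ is the window whose cells all
carry the vertex $v$, whose symbols spell $t$, and in which exactly the first
$i$ cells are marked. A window \emph{obeys} a sequence of commands if it
accepts it when every $\Step$ and $\Halve$ comes with the signal $1$, and the
prohibition in the row $\Burn$ of the table is disregarded.

\begin{lemma}\label{lem:window}
  A window obeys a sequence of commands if and only if it is the code of a
  configuration from which this sequence is a successful run. In particular,
  at most one window obeys a given sequence.
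\end{lemma}

\begin{proof}
  We use induction on the length of the sequence. The only window made of
  final states is the code of the last configuration of a successful run. By
  the table, a move of $\Pi$ turns a code into the code of the next
  configuration, or into two copies of it in the case of $\Halve$, and
  violates no prohibition. The gate of the first copy supplies the signal $1$
  to the second. This proves the ``if'' part.

  Conversely, let a window of length $m$ obey a sequence that begins with
  $\cmd$. All its cells carry the initial vertex of $\cmd$. If $\cmd$ is a
  $\Burn$ or a $\Print$, only the vertex changes, and the induction
  hypothesis applies. If it is a $\Rewind$, all cells must be marked. If it
  is a $\Step$ or a $\Halve$, the marked cells form a prefix, of length $i$
  say, since otherwise a marked cell would receive the signal $0$. For
  $\Step(a,b)$, the prohibitions force $i<m$ and the symbol $a$ in cell
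  $i+1$. Thus a $\Rewind$ or a $\Step$ acts on a code as a legal move, and
  induction applies again. For $\Halve$, the prohibitions force $i+1<m$, and
  the window splits after cell $i+1$ into two unmarked windows. Both obey the
  rest of the sequence, so they are equal codes, and the move is legal.
\end{proof}

Put
\[
  \mu(n)=\max\{2^j:\ j=0\text{ or }2^jp_{j-1}\le n\}.
\]

\begin{proposition}\label{prop:live}
  Let a word $w$ of length $n$ accept an input with $B$ commands $\Burn$.
  \begin{enumerate}
  \item Every inner gap of $w$ contains $B-1$ or $B$ letters $u$.
  \item If $w$ has at least two gates, then every piece has at most $\mu(n)$
    cells. All pieces that follow a gate and end in a gate are equal to the
    code of one configuration, from which the commands of the input form a
    successful run.
  \item If $w$ has fewer than two gates, it has at most $4\mu(n)$ memory cells.
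  \end{enumerate}
  Conversely, suppose that a configuration has a successful run that contains
  $B$ commands $\Burn$ and ends with one. Take a power of its code, and insert
  $B-1$ or $B$ letters $u$ into each inner gap. Every factor of the resulting
  word accepts the commands of this run, with suitable signals.
\end{proposition}

\begin{proof}
  Every $\Burn$ sends the signal $1$ into each inner gap, and consumes one
  letter $u$ there if any is left. As $u$ is not final, the gap contains at
  most $B$ of them. If none is left, the next memory cell receives the signal
  $1$, so the command must end at $v_\infty$. Since the commands form a path,
  only the last one can do so. This proves~1.

  Let the input contain $J$ commands $\Halve$. Each of them splits a piece
  into at most two, and no other command changes the pieces. At the end every
  memory cell is a gate. Hence every piece of $w$ has at most $2^J$ cells. A
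  window that follows a gate obeys the commands. By Lemma~\ref{lem:window} it
  is the code described in~2, and has exactly $2^J$ cells. If $J\ge1$, the run
  is at $v_*$ after its first $\Halve$, so $B\ge p_{J-1}$. Each cell of the
  window is preceded by an inner gap, and~1 gives $n\ge2^JB\ge2^Jp_{J-1}$.
  Thus $2^J\le\mu(n)$, which proves~2.

  For~3, we may assume that there are at least two memory cells. Consider the
  first moment at which the row has at least two gates. It then has at most
  four pieces, and it is a live word of length $n$. Apply~2 to it.

  For the converse, give the whole word the signal $0$ with every $\Burn$ and
  the signal $1$ with every other command. It accepts by
  Lemma~\ref{lem:window} and the first paragraph of this proof. A factor
  accepts the sequence of letters that enters it.
\end{proof}

\begin{corollary}\label{cor:count}
  We have $\nu_{A_\Pi}(n)\le(n+1)^5C^{\mu(n)}$. If $2^jp_j\le n$, then
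  $\nu_{A_\Pi}(n)\ge2^{2^j}$.
\end{corollary}

\begin{proof}
  By Proposition~\ref{prop:live}, live words of length $n$ have at most
  $(n+1)C^{\mu(n)}$ different memory words. The letters $e$ have no effect,
  and the inner gaps only bound the number of commands $\Burn$ from above and
  from below. So the class of $w$ is determined by its memory word and four
  numbers: the numbers of letters $u$ before the first and after the last
  memory cell, and the least and greatest numbers of letters $u$ in an inner
  gap.

  For the lower bound, take the code of $(v_*,t,0)$ with $|t|=2^j$, insert
  $p_j-1$ letters $u$ into each inner gap, and pad with letters $e$. These
  words accept the inputs constructed in the preceding proof. By
  Lemma~\ref{lem:window}, the input constructed for one $t$ is accepted for no
  other $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:realization}}

\begin{proof}[Proof of Theorem~\ref{th:realization}]
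  Replacing $\varphi$ by $\cl{\varphi/\varphi(1)}$, we assume $\varphi(1)=1$.
  Let $n_j$ be the least power of $2$ with $\varphi(n_j)\ge2^j$. Then $n_0=1$,
  and $\varphi(2n)\le2\varphi(n)$ gives $n_{j+1}\ge2n_j$. Hence
  $\varphi(n_j)<2^{j+1}$, and the numbers $p_j=n_j/2^j$ are non-decreasing
  integers with $p_0=1$. We find $n_j$ by evaluating
  $\varphi(1),\varphi(2),\varphi(4),\dots,\varphi(n_j)$. This takes
  nondeterministic space $O(2^j)$, because $\log n_j=O(\varphi(n_j))$. Let
  $\Pi$ be given by Lemma~\ref{lem:paced}.

  If $2^jp_{j-1}\le n$, then $n_{j-1}\le n$. So $\mu(n)\le2\varphi(n)$. In the
  other direction, let $j$ be the largest index with $n_j\le n$, and let $n'$
  be the largest power of $2$ not exceeding $n$. Then
  $\varphi(n)\le2\varphi(n')<2^{j+2}$. Lemmas~\ref{lem:acceptor}
  and~\ref{lem:visible} and Corollary~\ref{cor:count} give
  \[
    2^{\varphi(n)/4}\le\gamma_{\hat A_\Pi}(n)\le(n+1)^5C^{\varphi(n)}.
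  \]

  The acceptor $A_\Pi$ is triangular. Write first the bit that says whether
  the state is a memory state, then the bit that says whether it is $u$, then
  $h$ and $g$, and then the bits of $a$ and $v$; missing entries are zero. So
  $\hat A_\Pi$ is triangular, with identity state $(e,0)$. Apply
  Lemma~\ref{lem:two} to it. Since $\varphi(\fl{n/r})\asymp\varphi(n)$ and
  $\log n=O(\varphi(n))$, the resulting $2$-state automaton $A$ has
  $\log\gamma_A\asymp\varphi$. By~\eqref{eq:growths}, the same holds for
  $\gamma_{S_A}$.
\end{proof}

\section{Growth functions}

We first prove the converse to Theorem~\ref{th:realization}. Then we extend
$A_\Pi$ so that its live words can be counted asymptotically.

\subsection{Growth orders}

The next proposition iterates the known fact that finite automata can be
minimized in nondeterministic logarithmic space (compare~\cite{CH}).

\begin{proposition}\label{prop:space}
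  Let $A$ have an identity state, let $S_A$ be non-trivial, and put
  $\varphi=\cl{\log\gamma_A}$. Then $\varphi(n)$ is computable in
  nondeterministic space
  \[
    O\Bigl(\sum_{0\le i\le\log n}\varphi(\fl{n/2^i})\Bigr),
  \]
  which is at most $O(\varphi(n)\log n)$.
\end{proposition}

\begin{proof}
  Two states of an automaton are inequivalent exactly when, in the graph of
  pairs of states, they lead to a pair with different outputs on some letter.
  Hence both equivalence and inequivalence can be verified in
  nondeterministic logarithmic space. Number the equivalence classes in the
  order of their least elements. The number of a class is found by counting
  least elements. So the size and each bit of the table of the minimal
  automaton are computable in nondeterministic logarithmic space.

  For $n\ge2$, we obtain $A^{(n)}$ by composing two copies of
  $A^{(\fl{n/2})}$, and one copy of $A$ if $n$ is odd, and then minimizing.
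  A query about the table of $A^{(n)}$ is therefore answered with
  $O(\varphi(n))$ bits of storage and with queries about the table of
  $A^{(\fl{n/2})}$. We answer the latter recursively, one at a time, and store
  no table. The recursion stack has the stated size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orders}]
  Since $F$ is unbounded and $F^2\preceq F$, there is an integer $D$ with
  \begin{equation}\label{eq:doubling}
    \log F(Dn)\ge2\log F(n)\quad\text{for large }n.
  \end{equation}
  Consequently $nF(n)\preceq F(n)$, and $\log G\asymp\log F$ implies
  $[G]=[F]$. So 4 implies 1 by Theorem~\ref{th:realization}. Clearly 1
  implies 2, and 2 implies 3 by~\eqref{eq:growths}.

  Assume 3. Adjoin an identity state to $A$, which does not change
  $\gamma_{S_A}$, and put $\varphi=\cl{\log\gamma_{S_A}}$. This function is
  non-decreasing and subadditive. Hence $\varphi(2n)\le2\varphi(n)$, and
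  $[F]=[\gamma_{S_A}]$ gives $\log F\asymp\varphi$. By~\eqref{eq:doubling},
  $\log n=O(\varphi(n))$, and the sum in Proposition~\ref{prop:space} is
  $O(\varphi(n))$. Thus $\varphi$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponents}]
  If $b_0=0$ and $b_i-b_{i-1}\in\{0,1\}$, then the function
  $\varphi(n)=2^{b_{\fl{\log n}}}$ is non-decreasing and satisfies
  $\varphi(2n)\le2\varphi(n)$. We apply Theorem~\ref{th:realization} to such
  functions. Given integers $a_i$, put $b_i=b_{i-1}+1$ if $b_{i-1}<a_i$, and
  $b_i=b_{i-1}$ otherwise. For $0\le\alpha\le1$, induction on $i$ gives
  $|b_i-\alpha i|\le1+\max_{l\le i}|a_l-\alpha l|$.

  1. Suppose that $\alpha_m$, with $|\alpha_m-\alpha|\le1/m$, is computed in
  space $2^{O(m)}$. For a small rational $\epsilon>0$, the numbers
  $a_i=\fl{i\alpha_{\cl{\epsilon i}}}=\alpha i+O(1)$ are computable in space
  $O(2^{\alpha i})$. So $\varphi\asymp n^\alpha$ is admissible. Conversely, if
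  $[\exp(n^\alpha)]$ occurs, Theorem~\ref{th:orders} gives an admissible
  $\varphi\asymp n^\alpha$. Then $m^{-1}\log\varphi(2^m)=\alpha+O(1/m)$, and
  Savitch's theorem applies.

  2. The condition is necessary because $\gamma_A$ is computable. If
  $\alpha>0$ is the limit of a computable sequence $\alpha_i$, we may repeat
  its terms so that $\alpha_i$ is computed in space $O(i)$. Then
  $a_i=\fl{i\alpha_i}$ gives an admissible $\varphi=n^{\alpha+o(1)}$. For
  $\alpha=0$ take $\varphi(n)=1+\fl{\log n}$.

  3. Put $d_0=0$. Let $d_i=d_{i-1}+1$ if $i$ is even and the first $i$ steps
  of the computation of $H(1),H(2),\dots$ produce a value of at least
  $4^{d_{i-1}+1}$; let $d_i=d_{i-1}$ otherwise. Then $d_i\to\infty$,
  $d_i\le i/2$ and $4^{d_i}\le H(2^i)$. Take $b_i=\fl{\log(i+1)}+d_i$ for $A$,
  and $b_i=i-d_i$ for $A'$.
\end{proof}

\subsection{Words that describe themselves}

From now on $F=2^\varphi$ is smooth. Then $\rho$ increases to infinity,
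$\rho(y)/\rho(x)\le y/x$ for $y\ge x$, and $\log^cn=o(\eta(n)\varphi(n))$.

We shall attach free data bits to the memory cells. They are compared with the
input and erased \emph{before} the program starts. The intermediate
configurations of the program then add to the growth function, and do not
multiply it. The program prints a word, and the row checks that it was
initially a factor of that word.

For $0<\theta\le1$ put
\[
  I(\theta)=\int_0^\infty2^{(1-\theta)x-\cl x}\,dx
  =\frac{2^{1-\theta}-1}{(1-\theta)(2-2^{1-\theta})\ln2},\qquad I(1)=1.
\]
The function $\theta I(\theta)$ extends to a positive continuous function on
$[0,1]$. For integers $N$ beyond a large fixed bound, put
\[
  K=\fl{\tilde\varphi(N)}-3\cl{\log N},\qquad P=\frac{N-1}{K-1},\qquad
  \Lambda(N)=\rho(N)I(\eta(N)).
\]
Then $K\sim\varphi(N)$, $\Lambda(N)\asymp\rho(N)/\eta(N)$, and
\begin{equation}\label{eq:P}
  P\ge\rho(N),\qquad \frac1P=\frac1{\rho(N)}+O\Bigl(\frac{\log N}N\Bigr).
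\end{equation}
We choose integers $M(N)$, computable in space $O(\log^cN)$, with
\begin{equation}\label{eq:M}
  M(N)\sim2^{\varphi(N)-K-1}\Lambda(N)^{-2}.
\end{equation}
This is possible. Indeed, $2^{\varphi(N)-K}\asymp N^3$ and
$1\le\Lambda(N)\le N$, so the right-hand side tends to infinity and is
$O(N^3)$. It is needed only with a relative error $o(1)$, which may decrease
as slowly as we like. Finally, condition~1 of Definition~\ref{def:smooth}
gives $\eta(N)\sim\log(2\varphi(N)/\varphi(2N))$, and replacing $\varphi$ by
$\tilde\varphi$ here causes an error $o(1/\varphi(N))=o(\eta(N))$.

Let $N_j=2^{2^{\fl{j/c}}}$. For a large fixed $j_0$, put $p_j=1$ if $j<j_0$,
and
\[
  p_j=\max\{p_{j-1},\fl{N_j/(2\tilde\varphi(N_j))}\}\quad\text{if }j\ge j_0.
\]
Then $p_j$ is computable in space $O(2^j)$, and
$\rho(N_j)/3\le p_j\le\rho(N_j)$ for $j\ge j_0$. For this sequence,
\begin{equation}\label{eq:mu}
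  \mu(n)=o(\varphi(n)).
\end{equation}
To see this, let $\mu(n)=2^j$. If $N_{j-1}\le T(n)$, then
$2^j=O(\log^cT(n))$. Otherwise $2^j\le n/p_{j-1}\le3n/\rho(T(n))$. Both bounds
are $o(\varphi(n))$.

Let $j(N)$ be the largest $j$ with $N_j\le N$, so that
$2^{j(N)}\asymp\log^cN$. For $1\le\ell\le M(N)$, write the pair $(N,\ell)$,
with padding, as a word $t_{N,\ell}$ of length $2^{j(N)}$ over a sufficiently
large fixed alphabet $\Gamma_0$. Let $v_0$ be a new vertex. The output
alphabet $Y$ consists of $u$ and of two copies, plain and starred, of each
memory state $(v_0,a,0,g)$ with $a\in\Gamma_0$. We write $\bar y$ for the
state underlying $y\in Y$.

Define $W_{N,\ell}\in Y^N$ as follows. It has memory letters in the $K$
positions $1+\fl{lP}$, $0\le l<K$, and the letter $u$ elsewhere. The memory
letters spell a prefix of a power of the code of $(v_0,t_{N,\ell},0)$. The
letter with $l=\fl{K/2}$, and no other, is starred.

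A deterministic machine with linear space can do the following. It checks that
its tape is some $t_{N,\ell}$, and blocks otherwise. It prints $W_{N,\ell}$,
and then calls for $\fl P-p_{j(N)}$ commands $\Burn$; this number is
non-negative by~\eqref{eq:P}. Let $\Pi$ be the program that simulates this
machine from the vertex $v_0$, and then enters the program of
Lemma~\ref{lem:paced} at $v_*$. No edge ends at $v_0$. The first sweep sets up
the initial configuration. Every later sweep of the simulation verifies that
the tape holds a configuration of the machine, makes one move, executes the
$\Print$ or $\Burn$ that this move may call for, and rewinds.

The program $\Pi$ is paced by $(p_j)$. A successful run from
$(v_0,t_{N,\ell},0)$ prints $W_{N,\ell}$ and then executes exactly $\fl P$
commands $\Burn$. An arbitrary successful run prints at most one letter before
its first $\Rewind$. After that it prints nothing, or the output of a halting
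computation of the deterministic machine. Hence:
\begin{itemize}
\item[$(*)$] The successful runs from configurations with tape length at most
  $m$ print at most $C^m$ different words, each of length at most $C^m$.
\end{itemize}

We now extend $A_\Pi$ to an acceptor $E$. It has two new commands, $\Read(0)$
and $\Read(1)$. Its states are the triples $(q,y,d)$, where $q$ is a state of
$A_\Pi$, $y\in Y\cup\{\square\}$ and $d\in\{0,1,\square\}$; the symbol
$\square$ means ``erased''. Such a state is final if $q$ is final and
$y=d=\square$. The rules are as follows.
\begin{itemize}
\item The component $q$ ignores $\Read$. On the other commands it changes and
  forbids as in $A_\Pi$. It determines the emitted signal, except for $\Print$
  and $\Read$.
\item On $\Print(y')$, a cell with $y=\square$ passes the signal on. A cell
  with $y\ne\square$ emits $0$, and erases $y$ if $s=1$. The letter is
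  forbidden if $s=1$ and $y\notin\{y',\square\}$, or if $s=0$ and $y=\square$.
\item On $\Read(d')$, a cell with $d=\square$ passes the signal on. A cell
  with $d\ne\square$ emits $0$, and erases $d$ if $s=1$. The letter is
  forbidden if $s=1$ and $d\notin\{d',\square\}$. It is also forbidden unless
  the state is \emph{fresh}, which means that $y\ne\square$ and $q=\bar y$.
\item A command $\Burn$ is forbidden if $y\ne\square$.
\item Every letter is forbidden at the \emph{defective} states. These are the
  states with $y=u$ and $q\ne u$, and the states with $q\in\{e,u\}$ in which
  $y$ is a memory letter or $d\ne\square$.
\end{itemize}
Defective states are not final, and they cannot arise from other states unless
a forbidden letter is read. So they do not occur in live words, and impose no
condition on the inputs that live words accept.

A word is \emph{fresh} if all its states are. Its components $y$ then form its
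\emph{skeleton}, and its unerased components $d$ form its \emph{data}. Let
$\Sigma_n\subset Y^n$ be the set of skeletons of fresh live words of length
$n$. Let $k(x)$ be the number of memory letters in $x\in Y^*$, and put
\[
  Z(n)=\sum_{x\in\Sigma_n}\bigl(2^{k(x)+1}-1\bigr).
\]
We call $x\in Y^*$ \emph{evenly spaced} if the lengths of its inner gaps differ
by at most $1$. The number of evenly spaced words with $|x|\le n$ and
$k(x)\le k$ is at most
\begin{equation}\label{eq:even}
  (n+1)^3C^k.
\end{equation}

\begin{proposition}\label{prop:skeletons}
  \begin{enumerate}
  \item $Z(n)\le\delta_{S_{\hat E}}(n)\le\gamma_{\hat E}(n)\le
    Z(n)+2^{o(\varphi(n))}$.
  \item The set $\Sigma_n$ contains all factors of length $n$ of the words
    $W_{N,\ell}$. Every other $x\in\Sigma_n$ is evenly spaced and has
    $k(x)\le4\mu(n)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Consider the components $y$ of a live word. On a command $\Print$, an erased
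  cell to the right of an unerased one would receive the signal $0$, which is
  forbidden. So these components form a word $\square\cdots\square z$ with
  $z\in Y^*$. Once the first cell is erased, every $\Print$ must carry the
  signal $1$. Thus the commands $\Print$ with input signal $1$ form a final
  segment of the commands $\Print$, and the word they spell begins with $z$.
  In particular, $z$ is a factor of the printed word.

  We prove~2. Let $x\in\Sigma_n$. Then $\bar x$ is live in $A_\Pi$. If it has
  fewer than two gates, apply parts~1 and~3 of Proposition~\ref{prop:live}.
  Otherwise, by part~2, the commands other than $\Read$ form a successful run
  from a configuration $(v_0,t,0)$. Hence $t=t_{N,\ell}$ for some $N,\ell$,
  and $x$ is a factor of $W_{N,\ell}$.

  Conversely, a fresh word whose skeleton is a factor of $W_{N,\ell}$, with
  any data on its memory cells, accepts the following input. First come the
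  commands $\Read$ that spell the data, with the signal $1$. Then comes a
  successful run from $(v_0,t_{N,\ell},0)$. Its commands $\Print$ carry the
  signal $0$ before the factor begins and $1$ from then on. The other signals
  are given by the converse part of Proposition~\ref{prop:live}, which applies
  because the inner gaps of $W_{N,\ell}$ have length $\fl P-1$ or $\fl P$.

  We prove~1. The class of a fresh live word is determined by its skeleton and
  its data. Any $x\in\Sigma_n$ may be combined with any data of length at most
  $k(x)$: delete the commands $\Read$ from an accepted input, and put those
  spelling the new data in front, with the signal $1$. Another fresh word of
  length $n$ accepts this input only if it has the same skeleton and its data
  are a prefix of these data. By symmetry, alike fresh words have equal
  skeletons and equal data. So fresh live words form exactly $Z(n)$ classes.
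  Such a word turns $n$ successive signals $1$ of a command $\Print$ into $0$,
  which no shorter word can do. The corresponding $Z(n)$ elements of
  $S_{\hat E}$ therefore have length exactly $n$.

  A live word that is not fresh never becomes fresh while it accepts an input,
  since no edge ends at $v_0$. So it accepts no input containing $\Read$, and
  all its components $d$ are erased. Its class is determined by $z$ and by the
  class of its components $q$ in $A_\Pi$. If it has at least two gates, then
  Proposition~\ref{prop:live} and $(*)$ leave at most $(n+1)C^{\mu(n)}$
  possibilities for $z$. Otherwise, as no state is defective, $z$ is evenly
  spaced with $k(z)\le4\mu(n)$, and~\eqref{eq:even} applies. By
  Corollary~\ref{cor:count} and~\eqref{eq:mu}, these words form at most
  $n^{O(1)}C^{\mu(n)}=2^{o(\varphi(n))}$ classes.

  Finally, the transformation of a word in $E$ is determined by that of its
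  components $q$ and by the numbers of unerased components $y$ and $d$. Hence
  $\gamma_E(n)=O(n^5)$, and Lemma~\ref{lem:acceptor} completes the proof.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
  We take $A=\hat E$. By Proposition~\ref{prop:skeletons} it suffices to show
  $Z(n)\sim F(n)$; the statement on $\gamma_{S_A}$ then follows by summation.
  We write $\rho,\eta$ for $\rho(n),\eta(n)$, and put $L=\rho/\eta$. Thus
  $\rho\le L=o(n/\log n)$.

  We first discard two groups of skeletons. By~\eqref{eq:P}, a factor $x$ of
  length $n$ of $W_{N,\ell}$ has $k(x)\le n/\rho(N)+1$. The factors with
  $N>T(n)$, and the skeletons that are factors of no $W_{N,\ell}$, are
  therefore evenly spaced with $k(x)=o(\varphi(n))$. By~\eqref{eq:even} they
  contribute $2^{o(\varphi(n))}$ to $Z(n)$. The number of factors with
  $3n/2<N\le T(n)$ is $T(n)^{O(1)}=2^{o(\eta\varphi(n))}$. Since
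  $\rho(3n/2)\ge\rho\exp(0.4\eta)$ for large $n$, each of them has
  $k(x)\le(1-\eta/4)\varphi(n)+1$. They contribute $o(F(n))$.

  There remain the factors with $n\le N\le3n/2$. Such a factor is obtained
  from $W_{N,\ell}$ by deleting $i$ letters on the left and $i'$ letters on
  the right, where $i+i'=N-n\le N/3$. It contains the starred letter. It also
  contains two gates, because $2^{j(N)}=o(K)$. Hence it determines $N$,
  $\ell$, $i$ and $i'$. The number of deleted memory letters is
  \[
    r(i,i')=\cl{i/P}+\fl{(i'-1)/P}+1\ge(i+i')/P-1.
  \]
  By~\eqref{eq:M}, it remains to prove that
  \begin{equation}\label{eq:sum}
    \sum_{\substack{i,i'\ge0\\ i+i'\le n/2}}
    \Lambda(N)^{-2}\,2^{\varphi(N)-\varphi(n)-r(i,i')}\longrightarrow1,
    \qquad N=n+i+i'.
  \end{equation}

  By~\eqref{eq:P}, uniformly in this range,
  \begin{align*}
    \varphi(N)-\varphi(n)-\frac{N-n}P
    &=\frac n{\rho(N)}-\frac n{\rho(n)}+O\Bigl(\frac{(N-n)\log n}n\Bigr)\\
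    &=-\int_n^N\frac{n\,\eta(x)}{x\,\rho(x)}\,dx+o\Bigl(\frac{N-n}L\Bigr).
  \end{align*}
  The integrand is at least $(4/9-o(1))/L$, and $\Lambda(N)\asymp L$. So the
  terms of~\eqref{eq:sum} are
  \begin{equation}\label{eq:tail}
    O\bigl(L^{-2}\,2^{-(i+i')/(3L)}\bigr).
  \end{equation}

  Fix $R$, and let $i+i'\le RL$. Then $N-n=o(n)$, so the integrand is
  $(1+o(1))/L$ and $\Lambda(N)\sim\Lambda(n)$. Moreover
  $1/P=1/\rho+O(n^{-1}\log n)$, whence $i/P=i/\rho+o(1)$ and
  $(i'-1)/P=i'/\rho+o(1)$, uniformly. As $L\ge\rho\to\infty$, only $o(L)$
  values $i\le RL$ bring $i/\rho$ within this error of an integer. Thus
  $r(i,i')=\cl{i/\rho}+\cl{i'/\rho}$ for all but $o(L^2)$ pairs. Outside these
  pairs, the term of~\eqref{eq:sum} is
  \[
    (1+o(1))\,\Lambda(n)^{-2}\,\tau_i\tau_{i'},\qquad\text{where }
    \tau_i=2^{(1-\eta)i/\rho-\cl{i/\rho}}.
  \]
  The numbers $\Lambda(n)^{-2}\tau_i\tau_{i'}$ also satisfy~\eqref{eq:tail},
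  for all $i,i'\ge0$. In both sums, therefore, the exceptional pairs
  contribute $o(1)$, and the contribution of the pairs with $i+i'>RL$ tends to
  $0$ as $R\to\infty$, uniformly in $n$. It follows that the sum
  in~\eqref{eq:sum} equals
  \[
    \Lambda(n)^{-2}\Bigl(\sum_{i\ge0}\tau_i\Bigr)^2+o(1).
  \]
  Now $\rho^{-1}\sum_i\tau_i$ is a Riemann sum for $I(\eta)$, with relative
  error $O(1/\rho)$ on each unit interval. Hence
  $\sum_i\tau_i\sim\rho I(\eta)=\Lambda(n)$, which proves~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
  We check Definition~\ref{def:smooth}. Arithmetic, $\exp$ and $\log$ can be
  evaluated to $k$ binary places, on bounded ranges, in space polynomial in
  $k$.

  For $Cn^\beta\exp(\kappa n^\alpha)$ we have $\eta\to1-\alpha$. We need
  $O(\log n)$ places, so a large $c$ and $T(n)=n^2$ will do. For
  $n^{\log\log n}$ and $n^{\log n}$ we have $\eta\to1$. Here $O(\log\log n)$
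  places suffice, and we take $c=1$ and $T(n)=n^2$. For the last two
  functions, $\eta$ is asymptotic to $1/\ln n$ and to $1/(\ln n\,\ln\ln n)$,
  respectively. We take a large $c$ and $T(n)=2^{n^{1/(2c)}}$ for large $n$.
\end{proof}

\end{document}
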